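\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\sff}{\mathsf f}
\newcommand{\sfg}{\mathsf g}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Markovian Random Words on Three Letters:\\ The Limiting Law for Every Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The RSK Young diagram of a Markov random word converges, once centered and scaled, to a family of last-passage functionals of a Brownian motion with dependent coordinates. For isotropic covariances their law is that of a GUE spectrum, and finding it for other covariances is an open problem. We solve this problem for three letters. The covariance defines a Euclidean triangle, and a Laplace-type transform of the longest row is a product of double sine functions, with one factor for each side. A finite sum of similar products gives the law of the whole diagram, and determines that of the insertion tableau. We deduce the density, the mean and the exact small-deviation asymptotics of the limit, and we find the ordering of the letters that minimizes its mean. The same formulas give the time-dependent law of a Brownian tandem queue with two stations and arbitrary covariance, started empty.
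\end{abstract}

\section{Introduction and Main Results}

Let $LI_n$ be the length of the longest weakly increasing subsequence of a word of length $n$, produced by an irreducible aperiodic Markov chain on $1<\dots<M$ with uniform stationary distribution. Houdr\'e and Litherland \cite{HL} proved that $(LI_n-n/M)/\sqrt n$ converges in law to
\begin{equation}\label{F}
F=\max_{0=t_0\le t_1\le\dots\le t_M=1}\ \sum_{j=1}^M\bigl(B_j(t_j)-B_j(t_{j-1})\bigr),
\end{equation}
where $B$ is a Brownian motion whose covariance $\Sigma$ is the asymptotic covariance of the letter counts. They obtained similar limits for all rows of the Robinson--Schensted--Knuth (RSK) diagram. The functional \eqref{F} also describes departures from $M$ queues in series \cite{GW}.

Call $\Sigma$ isotropic if the differences $B_i-B_j$, $i\ne j$, all have the same variance. The limiting diagram is then, up to scaling and a Gaussian shift, the spectrum of a traceless GUE matrix \cite{TW,J,Ba,GTW}. This covers every chain on two letters \cite{CG,HL} and, in answer to a question of Kuperberg \cite{Ku}, the cyclic chains on three letters \cite{HL}. Houdr\'e and Kidonakis \cite{HK} recently showed that for other chains on three letters, $F$ need not have the law of the largest eigenvalue of any centered Gaussian $3\times3$ Hermitian matrix. Their argument bounds $\PP(F\le\varepsilon)$ from above and does not say what the law is. They single out its identification as the main problem left open \cite[Remark 6.4]{HK}.

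We identify the law for $M=3$ and every $\Sigma$. Regard $B_1(1),B_2(1),B_3(1)$ as the vertices of a triangle in $L^2$. Let $A_j$ be the angle and $h_j$ the altitude at the $j$th vertex, and put $\beta=A_2$. Isotropy means that the triangle is equilateral. For $0<u<2\pi+2\beta$ and real $z$, set
\begin{equation}\label{K}
K_u(z)=\exp\int_0^\infty\left(\frac{\sinh((\pi+\beta-u)\nu)\cos(z\nu)}{\sinh(\beta\nu)\sinh(\pi\nu)}-\frac{\pi+\beta-u}{\pi\beta\nu}\right)\frac{d\nu}{\nu},
\end{equation}
and let $J_u(a,b)=K_u(a+b)K_{\pi+u}(a-b)$. Theorem~\ref{thm:top} states that if $\xi_j\ge0$, $\sinh b_j=h_j\xi_j$ and $Z=\sum_j\xi_j(F-B_j(1))$, then
\begin{equation}\label{product}
\EE\bigl[Ze^{-Z^2/2}\bigr]=C\,(\xi_1+\xi_2+\xi_3)\,J_{A_1}(b_2,b_3)\,J_{A_2}(b_1,b_3)\,J_{A_3}(b_1,b_2),
\end{equation}
where
\[
C=\frac{8\sqrt{2\pi}\,h_2}{\beta}\sin A_1\sin A_2\sin A_3 .
\]
This determines the joint law of $F$ and $B(1)$. For a chain with uniform stationary distribution, $B_1+B_2+B_3=0$, so equal $\xi_j$ make $Z$ a multiple of $F$. In that case \eqref{product} is the Laplace transform of $F^2$, with weight $F$. Theorem~\ref{thm:shape} gives a closed formula of the same kind for the three rows jointly.

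Several questions then reduce to computations. The density of $F$ is a single contour integral. The bound of \cite{HK} becomes $\PP(F\le\varepsilon)\sim c\,\varepsilon^{2+2\pi/\beta}$, with an explicit $c$. The mean has a closed form, and among all orderings of the three letters it is smallest when the letter with the largest angle is in the middle. For independent standard Brownian motions $W_1,W_2$, we find
\begin{equation}\label{catalan}
\EE\max_{0\le s\le t\le1}\bigl(W_1(s)+W_2(t)\bigr)=\sqrt{2/\pi}\;e^{2\mathsf G/\pi},
\end{equation}
where $\mathsf G$ is Catalan's constant.

To our knowledge, the law of the last-passage value at a fixed time was previously available only for special covariances, notably those attached to reflection groups; see \cite{BBO,BFPSW}. The closest general results concern reflected Brownian motion in a wedge. Its stationary law has been studied since Harrison's work on tandem queues \cite{Ha}. It was expressed as a Cauchy integral in \cite{FR} and analyzed further in \cite{BEFHR}, and Green functions in the transient case were treated in \cite{Fr}. We borrow two ideas from this literature: a functional equation for Laplace transforms \cite{HW}, and analytic continuation along the curve on which its kernel vanishes \cite{FIM}. Factorization by double sine functions goes back to Malyuzhinets' work on diffraction by a wedge \cite{Ma}, and related products occur in the spectral theory of stable processes \cite{KK}.

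Our main step is to study only the imaginary part of the characteristic function at an exponential time. This loses no information, because the variables are nonnegative. It removes the inhomogeneous term from the functional equation, so that Liouville's theorem gives the answer with no Cauchy integral. A second step adds one running maximum to the tandem queue, which gives access to the whole Young diagram.

Section~2 collects the facts needed about the triangle and the functions $J_u$. Section~3 derives the functional equations and continues their solutions analytically. Section~4 solves them and applies the result to Markov random words. Section~5 contains the consequences and examples. It ends with a remark on four or more letters, where the problem remains open.

\section{The Covariance Triangle and the Double Sine Function}

This section fixes the notation and records three elementary lemmas. Throughout, $B=(B_1,B_2,B_3)$ is a centered Brownian motion with covariance matrix $\Sigma$, and
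\[
X_1=B_1-B_2,\qquad X_2=B_2-B_3,\qquad \omega=\pi/\beta .
\]
We assume that $(X_1,X_2)$ is nondegenerate, so that all three angles lie in $(0,\pi)$. Degenerate covariances are obtained as limits, since all the functionals below are continuous in the path. The process $B_3$ is a linear combination of $X_1,X_2$ plus an independent, possibly zero, Brownian motion. It therefore suffices to study functionals of $(X_1,X_2)$.

The variables $X_1(1)$ and $X_2(1)$ have standard deviations $h_1/\sin\beta$ and $h_3/\sin\beta$, and correlation $-\cos\beta$. The law of sines gives
\begin{equation}\label{sines}
h_1\sin A_1=h_2\sin\beta=h_3\sin A_3 .
\end{equation}
We extend $1+\Var(xX_1(1)+yX_2(1))$ to complex arguments as the polynomial
\[
\Lambda(x,y)=1+\frac{h_1^2x^2+h_3^2y^2-2h_1h_3xy\cos\beta}{\sin^2\beta}.
\]
The first lemma parametrizes its zero set.

\begin{lemma}\label{lem:curve}
Let $h_1x=\sinh\zeta$ and $h_3y=\sinh\eta$. Then
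\begin{equation}\label{factor}
\sin^2\!\beta\;\Lambda(x,y)=\prod_\pm\bigl(\sinh\zeta-\sinh(\eta\pm i\beta)\bigr)=\prod_\pm\bigl(\sinh\eta-\sinh(\zeta\pm i\beta)\bigr).
\end{equation}
If $\zeta=\eta\pm i\beta$, then $h_2(x-y)=\sinh(\eta\pm i(\beta+A_3))$.
\end{lemma}

\begin{proof}
Both products equal $\sinh^2\zeta+\sinh^2\eta-2\sinh\zeta\sinh\eta\cos\beta+\sin^2\beta$. If $\zeta=\eta\pm i\beta$, then \eqref{sines} and $\sin A_3=\sin(A_1+\beta)$ give
\begin{align*}
h_2(x-y)&=\frac{\sin A_1\sinh(\eta\pm i\beta)-\sin A_3\sinh\eta}{\sin\beta}\\
&=-\cos A_1\sinh\eta\pm i\sin A_1\cosh\eta .
\end{align*}
This is $\sinh(\eta\pm i(\pi-A_1))$, and $\pi-A_1=\beta+A_3$.
\end{proof}

Let $G$ be the reciprocal of the double sine function with periods $2\beta$ and $2\pi$. For $0<\re z<2\pi+2\beta$, it is defined by
\[
\log G(z)=\int_0^\infty\left(\frac{\sinh((\pi+\beta-z)\nu)}{2\sinh(\beta\nu)\sinh(\pi\nu)}-\frac{\pi+\beta-z}{2\pi\beta\nu}\right)\frac{d\nu}\nu ,
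\]
so that $K_u(z)=G(u+iz)G(u-iz)$. We use the following standard facts; see \cite[Section III]{Ru}, where $G(z)$ is the hyperbolic gamma function with parameters $2\beta,2\pi$ evaluated at $i(z-\pi-\beta)$. The function $G$ is meromorphic, its poles are the points $-2m\beta-2n\pi$ with $m,n\ge0$, and
\begin{equation}\label{G}
\frac{G(z+2\beta)}{G(z)}=2\sin\frac z2,\qquad \frac{G(z+2\pi)}{G(z)}=2\sin\frac{\omega z}2,\qquad G(z)G(2\pi+2\beta-z)=1 .
\end{equation}
Moreover, uniformly for bounded $\im z$,
\begin{equation}\label{asymp}
K_u(z)=e^{-(\pi+\beta-u)z/(2\beta)}(1+o(1)),\qquad \re z\to+\infty .
\end{equation}
The function $K_u$ is even. For $0<u<2\pi+2\beta$, it is positive on $\RR$, and it is holomorphic and zero-free for $|\im z|<\min(u,2\pi+2\beta-u)$. Its poles are purely imaginary and have modulus at least $u$.

The next lemma lists the identities for $J_u$ that we need.

\begin{lemma}\label{lem:J}
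As identities between meromorphic functions,
\begin{align}
J_u(-a,b)\,J_{\pi+2\beta-u}(a,b)&=1,\label{J1}\\
J_{u+\beta}(a\pm i\beta,b)&=\mp2i\,\bigl(\sinh(a\pm iu)+\sinh b\bigr)J_u(a,b),\label{J2}\\
J_{u+2\beta}(a,b)&=4\,\bigl(\sinh^2a+\sinh^2b\notag\\
&\qquad+2\cos u\sinh a\sinh b+\sin^2u\bigr)J_u(a,b),\label{J3}\\
1/J_\beta(a,b)&=2\cosh\tfrac\omega2(a+b).\label{J4}
\end{align}
\end{lemma}

\begin{proof}
The last relation in \eqref{G} gives $K_uK_{2\pi+2\beta-u}=1$, and \eqref{J1} follows. The first relation gives $K_{u+\beta}(z\pm i\beta)=2\sin\frac{u\mp iz}2\,K_u(z)$. Hence the left side of \eqref{J2} is $J_u(a,b)$ times
\[
\mp4i\sinh\tfrac12(a+b\pm iu)\cosh\tfrac12(a-b\pm iu)=\mp2i\bigl(\sinh(a\pm iu)+\sinh b\bigr).
\]
It also gives $K_{u+2\beta}(z)=2(\cosh z-\cos u)K_u(z)$. Thus
\[
J_{u+2\beta}/J_u=4(\cosh(a+b)-\cos u)(\cosh(a-b)+\cos u),
\]
which expands to \eqref{J3}. Finally, $K_{\pi+\beta}=1$, and $K_\beta(z)=G(\beta+iz)/G(2\pi+\beta+iz)=1/(2\cosh\frac{\omega z}2)$.
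\end{proof}

For a real random variable $Z$, write
\[
\W(Z)=\EE\bigl[Ze^{-Z^2/2}\bigr].
\]
This transform characterizes laws on an orthant.

\begin{lemma}\label{lem:determine}
The law of a random vector $Y$ in $[0,\infty)^d$ is determined by the numbers $\W(\xi\cdot Y)$, $\xi\in(0,\infty)^d$.
\end{lemma}

\begin{proof}
Let $Z=\xi\cdot Y$. As a function of $\tau^2$, the quantity $\W(\tau Z)/\tau=\EE[Ze^{-\tau^2Z^2/2}]$ is the Laplace transform of the image of $z\,\PP(Z\in dz)$ under $z\mapsto z^2/2$. It determines the law of $Z$ on $(0,\infty)$, hence on $[0,\infty)$. So it determines $\EE e^{-\xi\cdot Y}$.
\end{proof}

\section{Tandem Queue Equations and Their Analytic Continuation}

We now write the last-passage functional in terms of a tandem queue and derive two functional equations at an exponential time. We then show that the imaginary parts of the unknown boundary functions extend meromorphically, satisfy a homogeneous difference equation, and have explicit poles.

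Define
\[
L_j(t)=\max_{s\le t}X_j(s),\qquad N(t)=\max_{s\le u\le t}\bigl(X_1(s)+X_2(u)\bigr)=\max_{u\le t}\bigl(L_1(u)+X_2(u)\bigr),
\]
so that $F=B_3(1)+N(1)$. The five processes
\begin{gather*}
Q_1=L_1-X_1,\qquad Q_2=N-L_1-X_2,\\
P_1=N-L_2,\qquad P_2=L_2,\qquad D=L_1+L_2-N
\end{gather*}
are nonnegative, and they are an invertible linear image of $(X_1,X_2,L_1,L_2,N)$. Here $Q_1,Q_2$ are the queue lengths of a tandem queue started empty, and $L_1,N$ are its idle times.

Fix $x',y',\kappa>0$. For parameters $x,y$, put
\begin{align}
Z&=xQ_1+yQ_2+x'P_1+y'P_2+\kappa D,\label{Z}\\
Z^\circ&=xQ_1+y(L_2-X_2)+x'L_1+y'L_2,\label{Zo}
\end{align}
and
\[
\alpha=x-y+\kappa,\qquad \alpha'=y'-x'+\kappa,\qquad \theta=y+x'-\kappa .
\]
Then $\theta+\alpha=x+x'$ and $\theta+\alpha'=y+y'$, and
\begin{equation}\label{Zlinear}
\begin{aligned}
Z&=\alpha L_1+\theta N+\alpha'L_2-xX_1-yX_2,\\
Z^\circ&=(x+x')L_1+(y+y')L_2-xX_1-yX_2 .
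\end{aligned}
\end{equation}

For $\im x\le0$ and $\im y\le0$, we have $|e^{-iZ(t)}|\le1$. Define
\[
\Psi=\EE\int_0^\infty e^{-t/2-iZ(t)}\,dt,\qquad
(f,g,m)=i\,\EE\int_0^\infty e^{-t/2-iZ(t)}\,(dL_1,dN,dL_2).
\]
Define $\Psi^\circ$ and $f^\circ$ like $\Psi$ and $f$, with $Z^\circ$ in place of $Z$. Since $\EE L_j(t)$ and $\EE N(t)$ are multiples of $\sqrt t$, these functions are bounded and continuous on the closed half-planes, and holomorphic inside.

The measure $dL_1$ is carried by $\{Q_1=0\}$, so $f$ and $f^\circ$ depend only on $y$. The measure $dN$ is carried by $\{Q_2=0\}$, so $g$ depends only on $x$. The measure $dL_2$ is carried by $\{X_2=L_2\}$. On that set, the inequalities $L_1+X_2\le N\le L_1+L_2$ force $Q_2=D=0$ and $Z=Z^\circ$. Hence $m$ depends only on $x$, and it is unchanged if $Z$ is replaced by $Z^\circ$.

Put
\begin{gather*}
\sfg^\circ(x)=\frac{m(x)}{x+x'},\qquad \sff^\circ(y)=\frac{f^\circ(y)}{y+y'},\qquad
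\sfg=g+\alpha'\sfg^\circ,\qquad \sff=\frac{f-\alpha'\sff^\circ}{\theta},\\
S^\circ=\frac1{(x+x')(y+y')},\qquad S=(x+y'+\kappa)\,S^\circ .
\end{gather*}
Since $\alpha'$ is constant and $\theta$ does not involve $x$, the function $\sfg$ depends only on $x$, and $\sff$ only on $y$. These combinations give two equations with rational source terms.

\begin{prop}\label{prop:kernel}
For $\im x\le0$ and $\im y\le0$, wherever the denominators do not vanish,
\begin{align}
\tfrac12\Lambda\,S^\circ\Psi^\circ&=S^\circ-\sff^\circ(y)-\sfg^\circ(x),\label{eq1}\\
\tfrac12\Lambda\,\bigl(\Psi-\alpha\alpha'S^\circ\Psi^\circ\bigr)&=\theta\,\bigl(S-\alpha\,\sff(y)-\sfg(x)\bigr).\label{eq2}
\end{align}
\end{prop}

\begin{proof}
Apply It\^o's formula to $e^{-t/2-iZ(t)}$ and $e^{-t/2-iZ^\circ(t)}$ on $[0,\infty)$, using \eqref{Zlinear}. The stochastic integrals have mean zero, because their integrands are $O(e^{-t/2})$. This gives
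\[
\tfrac12\Lambda\Psi=1-\alpha f-\theta g-\alpha'm,\qquad
\tfrac12\Lambda\Psi^\circ=1-(x+x')f^\circ-(y+y')m .
\]
The second identity is \eqref{eq1}. Next, $x+y'+\kappa=\theta+\alpha+\alpha'$, so $\theta S+\alpha\alpha'S^\circ=1$. Therefore
\[
\theta(S-\alpha\sff-\sfg)+\alpha\alpha'(S^\circ-\sff^\circ-\sfg^\circ)=1-\alpha f-\theta g-\alpha'(\theta+\alpha)\sfg^\circ=\tfrac12\Lambda\Psi ,
\]
which proves \eqref{eq2}.
\end{proof}

From now on we use the variables
\begin{equation}\label{vars}
\begin{gathered}
\sinh\zeta=h_1x,\qquad \sinh\eta=h_3y,\\
\sinh\zeta'=h_1x',\qquad \sinh\eta'=h_3y',\qquad \sinh b=h_2\kappa,
\end{gathered}
\end{equation}
with $\zeta',\eta',b>0$. We regard $\sfg,\sfg^\circ$ as functions of $\zeta$, and $\sff,\sff^\circ$ as functions of $\eta$. Put
\[
\Lambda'=\Lambda(x',y'),\qquad \rho=\frac{h_1h_3}{\Lambda'\sin\beta}.
\]
Let $S_\pm(\eta)$ and $\alpha_\pm(\eta)$ be the values of $S$ and $\alpha$ at $\zeta=\eta\pm i\beta$. By Lemma~\ref{lem:curve},
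\begin{equation}\label{alpha}
h_2\,\alpha_\pm(\eta)=\sinh(\eta\pm i(\beta+A_3))+\sinh b .
\end{equation}
Since $0<\beta+A_3<\pi$, these functions have no zeros in a thin strip around $\RR$.

For real arguments, write $\hat\sff=\im\sff$ and $\hat\sfg=\im\sfg$, and similarly $\hat\sff^\circ,\hat\sfg^\circ$. The following proposition is the main step.

\begin{prop}\label{prop:continue}
The function $\hat\sff$ extends meromorphically to a neighborhood of $\RR$, and $\hat\sfg$ to a neighborhood of the strip $\{|\im\zeta|\le\beta\}$. They satisfy
\begin{equation}\label{homog}
\hat\sfg(\eta\pm i\beta)=-\alpha_\pm(\eta)\,\hat\sff(\eta),\qquad \eta\in\RR .
\end{equation}
In the strip, $\hat\sfg$ is bounded as $|\re\zeta|\to\infty$, and its only possible poles are simple ones at $-\zeta'$ and $-\eta'\pm i\beta$. The residues at $-\zeta'$ and $-\eta'+i\beta$ are
\begin{equation}\label{res}
\alpha'\rho\qquad\text{and}\qquad-\alpha_+(-\eta')\,\rho .
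\end{equation}
The same holds for $\hat\sff^\circ$ and $\hat\sfg^\circ$, with $\alpha_\pm$ and $\alpha'$ replaced by $1$. In addition, $\hat\sfg^\circ\to0$ as $|\re\zeta|\to\infty$.
\end{prop}

\begin{proof}
The map $\sinh$ sends the strip $\{-\pi<\im\zeta<0\}$ into the open lower half-plane. Hence $\sff$ and $\sfg$ are holomorphic on this strip, and continuous up to $\RR$ except at finitely many points. As the real part tends to $\pm\infty$ in the closed strip, $\sfg=O(1)$ and $\sff=O(e^{-|\re\eta|})$.

When $\zeta=\eta\pm i\beta$ and both variables lie in the open strip, $\Lambda=0$ by \eqref{factor}, and $\theta\ne0$. So \eqref{eq2} gives
\begin{equation}\label{R}
\sfg(\eta\pm i\beta)+\alpha_\pm(\eta)\,\sff(\eta)=S_\pm(\eta).
\end{equation}
This holds for $-\pi<\im\eta<-\beta$ with the upper sign, and for $\beta-\pi<\im\eta<0$ with the lower sign. Both regions are nonempty, since $\beta<\pi$.

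With the lower sign, \eqref{R} reads $\sff(\eta)=(S_-(\eta)-\sfg(\eta-i\beta))/\alpha_-(\eta)$. This continues $\sff$ meromorphically across $\RR$. In a thin strip around $\RR$, the only possible pole is a simple one at $-\eta'$.

With the upper sign, \eqref{R} then continues $\sfg$ to a neighborhood of $\{-\beta\le\im\zeta\le\beta\}$. In this closed strip, $\sfg$ is bounded at infinity, because $S_+$ and $\alpha_+\sff$ are. Its only possible poles there are simple ones at $-\zeta'$ and $-\eta'+i\beta$. By continuity, the continuations agree on $\RR$ with the original boundary values. Both relations \eqref{R} now hold near $\RR$.

The required extensions are
\[
\hat\sff(\eta)=\frac{\sff(\eta)-\overline{\sff(\bar\eta)}}{2i},\qquad
\hat\sfg(\zeta)=\frac{\sfg(\zeta)-\overline{\sfg(\bar\zeta)}}{2i}.
\]
For real $\eta$, we have $\overline{S_\mp}=S_\pm$ and $\overline{\alpha_\mp}=\alpha_\pm$. Subtracting from each relation \eqref{R} the conjugate of the other gives \eqref{homog}.

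It remains to compute the residues. The function $\sff$ is holomorphic at $-\zeta'-i\beta$, and $x+y'+\kappa=\alpha'$ when $x=-x'$. By \eqref{R}, the residue of $\sfg$ at $-\zeta'$ is therefore
\[
\frac{\alpha'h_1h_3}{\cosh\zeta'\,\bigl(\sinh\eta'-\sinh(\zeta'+i\beta)\bigr)} .
\]
The residue of $\hat\sfg$ is the imaginary part of this number, which is $\alpha'\rho$ by \eqref{factor}.

For the second pole, eliminate $\sff$ from \eqref{R}:
\[
\sfg(\eta+i\beta)=\alpha_+\left(\frac{S_+}{\alpha_+}-\frac{S_-}{\alpha_-}\right)+\frac{\alpha_+}{\alpha_-}\,\sfg(\eta-i\beta).
\]
The last term is holomorphic at $\eta=-\eta'$. When $y=-y'$, we have $x+y'+\kappa=\alpha$. So $S_\pm/\alpha_\pm$ has residue
\[
\frac{h_1h_3}{\cosh\eta'\,\bigl(\sinh\zeta'-\sinh(\eta'\mp i\beta)\bigr)}
\]
at $-\eta'$. By \eqref{factor}, the difference of these two residues is $-2i\rho$. Since $\overline{\sfg(\bar\zeta)}$ is holomorphic at $-\eta'+i\beta$, this proves \eqref{res}.

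For $\sff^\circ$ and $\sfg^\circ$, repeat the argument with \eqref{eq1}. The factors $\alpha$ and $x+y'+\kappa$ are then replaced by $1$, and $\sff^\circ$, $\sfg^\circ$ and $S^\circ_\pm$ all tend to $0$ at infinity.
\end{proof}

\section{The Limiting Law of Markov Random Words on Three Letters}

We first solve the difference equation \eqref{homog}, and obtain the joint law of the five processes of Section~3. The product formula \eqref{product} is a special case. A symmetry then gives the law of the full Young diagram. In this section, processes written without a time argument are evaluated at time $1$.

With the variables \eqref{vars}, define
\begin{align*}
V_1&=J_{2\beta+A_3}(\zeta,b), & V_2&=2h_2\alpha\,J_{\beta+A_3}(\eta,b),\\
V_1'&=2h_2\alpha'J_{\beta+A_1}(\zeta',b), & V_2'&=J_{2\beta+A_1}(\eta',b),
\end{align*}
and
\begin{align*}
\Omega&=\frac{V_1V_1'}{\sinh\frac\omega2(\zeta+\zeta')}+\frac{V_1V_2'}{\cosh\frac\omega2(\zeta+\eta')}+\frac{V_2V_1'}{\cosh\frac\omega2(\eta+\zeta')}+\frac{V_2V_2'}{\sinh\frac\omega2(\eta+\eta')},\\
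\Delta&=\coth\tfrac\omega2(\zeta+\zeta')-\tanh\tfrac\omega2(\zeta+\eta')-\tanh\tfrac\omega2(\eta+\zeta')+\coth\tfrac\omega2(\eta+\eta').
\end{align*}

\begin{thm}\label{thm:master}
Let $x,y,x',y',\kappa>0$, and let $Z,Z^\circ$ be as in \eqref{Z} and \eqref{Zo}. Then, with $\Lambda=\Lambda(x,y)$ and $\Lambda'=\Lambda(x',y')$,
\begin{align}
\W(Z)&=\frac{\omega h_1h_3}{\sqrt{2\pi}\,\Lambda\Lambda'\sin\beta}\left(\frac{\theta}{2h_2}\,\Omega+\alpha\alpha'\Delta\right),\label{master}\\
\W(Z^\circ)&=\frac{\omega h_1h_3}{\sqrt{2\pi}\,\Lambda\Lambda'\sin\beta}\,(x+x')(y+y')\,\Delta .\label{mastero}
\end{align}
Formula \eqref{master} determines the joint law of $(X_1,X_2,L_1,L_2,N)$.
\end{thm}

The law of $(X_1,X_2,L_1,L_2)$, which \eqref{mastero} describes, can also be obtained from the classical heat kernel of a wedge \cite{Iy}. The new content is \eqref{master}.

\begin{proof}
By Brownian scaling, $Z(t)$ has the law of $\sqrt t\,Z(1)$. Since
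\[
\int_0^\infty e^{-t/2}\sin(z\sqrt t)\,dt=\sqrt{2\pi}\,ze^{-z^2/2},
\]
we have $\im\Psi=-\sqrt{2\pi}\,\W(Z)$, and likewise for $Z^\circ$. By continuity we may assume $\theta\ne0$. Taking imaginary parts in Proposition~\ref{prop:kernel} gives
\begin{equation}\label{imag}
\begin{aligned}
S^\circ\W(Z^\circ)&=\sqrt{2/\pi}\;\bigl(\hat\sff^\circ(\eta)+\hat\sfg^\circ(\zeta)\bigr)/\Lambda,\\
\W(Z)-\alpha\alpha'S^\circ\W(Z^\circ)&=\sqrt{2/\pi}\;\theta\,\bigl(\alpha\hat\sff(\eta)+\hat\sfg(\zeta)\bigr)/\Lambda .
\end{aligned}
\end{equation}

By Proposition~\ref{prop:continue}, $\hat\sfg^\circ$ extends to a meromorphic function of period $2i\beta$ that vanishes as $|\re\zeta|\to\infty$. Modulo the period, its poles are $-\zeta'$ and $-\eta'+i\beta$, with residues $\rho$ and $-\rho$. Liouville's theorem gives
\[
\hat\sfg^\circ(\zeta)=\frac{\omega\rho}2\Bigl(\coth\tfrac\omega2(\zeta+\zeta')-\tanh\tfrac\omega2(\zeta+\eta')\Bigr).
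\]
Since $\hat\sff^\circ(\eta)=-\hat\sfg^\circ(\eta+i\beta)$, we obtain $\hat\sff^\circ+\hat\sfg^\circ=\omega\rho\Delta/2$. This proves \eqref{mastero}.

Next, the function $J_{2\beta+A_3}(\zeta,b)$ is holomorphic and zero-free near $\{|\im\zeta|\le\beta\}$, because $2\beta+A_3>\beta$ and $\pi-A_3>\beta$. By \eqref{asymp}, its modulus is of exact order $e^{(1+A_3/\beta-\omega/2)|\re\zeta|}$ at infinity in this strip. By \eqref{J2} and \eqref{alpha},
\begin{equation}\label{hom2}
J_{2\beta+A_3}(\eta\pm i\beta,b)=\mp2ih_2\,\alpha_\pm(\eta)\,J_{\beta+A_3}(\eta,b).
\end{equation}
Put $\Theta(\zeta)=\hat\sfg(\zeta)/J_{2\beta+A_3}(\zeta,b)$. Then \eqref{homog} becomes
\begin{equation}\label{Theta}
\Theta(\eta\pm i\beta)=\pm\frac{\hat\sff(\eta)}{2ih_2\,J_{\beta+A_3}(\eta,b)} .
\end{equation}
So $\Theta$ extends to a meromorphic function with $\Theta(\zeta+2i\beta)=-\Theta(\zeta)$, and it is $o(e^{\omega|\re\zeta|/2})$ at infinity.

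By \eqref{J1} and $A_1+\beta+A_3=\pi$,
\[
\frac1{J_{2\beta+A_3}(-\zeta',b)}=J_{\beta+A_1}(\zeta',b),\qquad
\frac1{J_{\beta+A_3}(-\eta',b)}=J_{2\beta+A_1}(\eta',b).
\]
Together with \eqref{res} and \eqref{hom2}, this shows that $\Theta$ has residue $\rho V_1'/(2h_2)$ at $-\zeta'$, and residue $\rho V_2'/(2ih_2)$ at $-\eta'+i\beta$. We claim that
\begin{equation}\label{Thetaformula}
\Theta(\zeta)=\frac{\omega\rho}{4h_2}\left(\frac{V_1'}{\sinh\frac\omega2(\zeta+\zeta')}+\frac{V_2'}{\cosh\frac\omega2(\zeta+\eta')}\right).
\end{equation}
Indeed, the difference of the two sides is entire and changes sign under $\zeta\mapsto\zeta+2i\beta$. It therefore has an expansion $\sum_{n\in\mathbb Z}c_ne^{(n+1/2)\omega\zeta}$. The bound $o(e^{\omega|\re\zeta|/2})$ forces every $c_n$ to vanish.

Now $\hat\sfg(\zeta)=V_1\Theta(\zeta)$, and \eqref{Theta} gives $\alpha\hat\sff(\eta)=iV_2\Theta(\eta+i\beta)$. The shift by $i\beta$ turns $\sinh\frac\omega2(\cdot)$ into $i\cosh\frac\omega2(\cdot)$, and $\cosh\frac\omega2(\cdot)$ into $i\sinh\frac\omega2(\cdot)$. Hence \eqref{Thetaformula} gives $\alpha\hat\sff+\hat\sfg=\omega\rho\,\Omega/(4h_2)$. Substitution in \eqref{imag} proves \eqref{master}. The last assertion is Lemma~\ref{lem:determine}, applied to $(Q_1,Q_2,P_1,P_2,D)$.
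\end{proof}

When $\alpha=\alpha'=0$, only one term of \eqref{master} survives, and it factors over the sides of the triangle.

\begin{thm}\label{thm:top}
Let $\xi_1,\xi_2,\xi_3\ge0$ and $\sinh b_j=h_j\xi_j$. Then
\[
\W\Bigl(\sum_{j=1}^3\xi_j(F-B_j)\Bigr)=C\,(\xi_1+\xi_2+\xi_3)\,J_{A_1}(b_2,b_3)\,J_{A_2}(b_1,b_3)\,J_{A_3}(b_1,b_2),
\]
where $C=8\sqrt{2\pi}\,h_2\beta^{-1}\sin A_1\sin A_2\sin A_3$. This determines the joint law of $(F,B_1,B_2,B_3)$.
\end{thm}

\begin{proof}
By continuity, assume that all $\xi_j>0$. Take
\[
x=\xi_1,\qquad \kappa=\xi_2,\qquad y'=\xi_3,\qquad y=\xi_1+\xi_2,\qquad x'=\xi_2+\xi_3 .
\]
Then $\alpha=\alpha'=0$ and $\theta=\xi_1+\xi_2+\xi_3$, and \eqref{Zlinear} gives $Z=\sum_j\xi_j(F-B_j)$. Also $\zeta=b_1$, $b=b_2$ and $\eta'=b_3$.

The sides $B_1-B_3$ and $B_2-B_3$ have lengths $h_1/\sin A_3$ and $h_2/\sin A_3$, and they meet at the angle $A_3$. Therefore
\begin{align*}
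\Lambda&=1+\Var\bigl(\xi_1(B_1-B_3)+\xi_2(B_2-B_3)\bigr)\\
&=\frac{\sinh^2b_1+\sinh^2b_2+2\cos A_3\sinh b_1\sinh b_2+\sin^2A_3}{\sin^2A_3}.
\end{align*}
By \eqref{J3}, $V_1=4\Lambda\sin^2\!A_3\,J_{A_3}(b_1,b_2)$. Symmetrically, $V_2'=4\Lambda'\sin^2\!A_1\,J_{A_1}(b_2,b_3)$. By \eqref{J4}, $\Omega=2V_1V_2'J_{A_2}(b_1,b_3)$. Thus \eqref{master} gives the stated product, with constant
\[
\frac{16\,\omega h_1h_3\sin^2\!A_1\sin^2\!A_3}{\sqrt{2\pi}\,h_2\sin\beta}.
\]
This equals $C$ by \eqref{sines}.

The variables $F-B_j$ are nonnegative, so Lemma~\ref{lem:determine} gives their joint law, which is equivalent to that of $(N,X_1,X_2)$. Finally, $B_3$ is a linear combination of $X_1,X_2$ plus an independent Gaussian variable.
\end{proof}

We turn to the whole diagram. Let
\[
N'=\max_{0\le s\le u\le1}\bigl(X_2(s)+X_1(u)\bigr),
\]
and put
\[
\lambda_1=B_3+N,\qquad \lambda_3=B_1-N',\qquad \lambda_2=B_1+B_2+B_3-\lambda_1-\lambda_3 .
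\]
Consider an irreducible aperiodic chain on three letters with uniform stationary distribution and asymptotic covariance $\Sigma$. Its RSK row lengths $R_n^1,R_n^2,R_n^3$ satisfy
\[
\bigl((R_n^j-n/3)/\sqrt n\bigr)_{j\le3}\Longrightarrow(\lambda_1,\lambda_2,\lambda_3)
\]
by \cite[Theorem 3.2]{HL}. To see the form of $\lambda_3$, note that by Greene's theorem $R_n^3$ is the least number of letters whose removal destroys every subword $321$. It is therefore the minimum, over two cut points, of the number of $3$'s before the first, $2$'s between them, and $1$'s after the second.

The limit of the full insertion tableau is the Gelfand--Tsetlin pattern with rows $B_1$, then $(B_2+L_1,B_1-L_1)$, then $(\lambda_1,\lambda_2,\lambda_3)$. Its law follows from Theorem~\ref{thm:master} by inclusion--exclusion.

\begin{thm}\label{thm:shape}
For $u,v>0$, let $w(u,v)$ and $w^\circ(u,v)$ be the right sides of \eqref{master} and \eqref{mastero} at $x'=y=u$ and $x=y'=\kappa=v$. Then
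\begin{equation}\label{shape}
\W\bigl(u(\lambda_1-\lambda_2)+v(\lambda_2-\lambda_3)\bigr)=w(u,v)+w(v,u)-w^\circ(u,v).
\end{equation}
If $\Sigma\mathbf 1=0$, this determines the law of $(\lambda_1,\lambda_2,\lambda_3)$. For every $\Sigma$, formula \eqref{master} and identity \eqref{incl} below determine the law of the limiting insertion tableau.
\end{thm}

\begin{proof}
Put $L=L_1+L_2$. One of $X_1,X_2$ attains its maximum no later than the other, so $\max(N,N')=L$. Hence, for every function $\varphi$ of two variables, which may also depend on $(X_1,X_2,L_1,L_2)$,
\begin{equation}\label{incl}
\varphi(N,N')=\varphi(N,L)+\varphi(L,N')-\varphi(L,L).
\end{equation}
The process $B(1-t)-B(1)$, $0\le t\le1$, has the same law as $B$. Passing to it replaces
\[
X_j\ \text{ by }\ -X_j,\qquad L_j\ \text{ by }\ L_j-X_j,\qquad N\ \text{ by }\ N'-X_1-X_2 .
\]
So the law of $(X_1,X_2,L_1,L_2,N')$ is a linear image of the law found in Theorem~\ref{thm:master}. By \eqref{incl}, the joint law of $(X_1,X_2,L_1,L_2,N,N')$ is determined, and with it that of the tableau.

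Now let
\[
Y_{u,v}(n,n')=u(2n-n'-X_2)+v(2n'-n-X_1).
\]
Then $Y_{u,v}(N,N')=u(\lambda_1-\lambda_2)+v(\lambda_2-\lambda_3)$. At the parameter values in the statement,
\[
Y_{u,v}(N,L)=u(P_1+Q_2)+v(Q_1+P_2+D)=Z,\qquad Y_{u,v}(L,L)=Z^\circ .
\]
The time reversal above turns $Y_{v,u}(N,L)$ into $Y_{u,v}(L,N')$. Applying \eqref{incl} with $\varphi=Y_{u,v}\exp(-Y_{u,v}^2/2)$ proves \eqref{shape}. By Lemma~\ref{lem:determine}, this gives the law of the two nonnegative gaps. If $\Sigma\mathbf 1=0$, then $\lambda_1+\lambda_2+\lambda_3=0$, so the gaps determine the shape.
\end{proof}

\begin{rem}
These results are not confined to uniform stationary distributions. On any finite alphabet, suppose that some value of the stationary probability is taken by exactly three letters. By \cite[Theorem 3.2]{HL}, the three corresponding rows converge, after centering and scaling, to $(\lambda_1,\lambda_2,\lambda_3)$ for the associated $3\times3$ block of $\Sigma$. In particular, the limiting law of $LI_n$ is now explicit whenever at most three letters have maximal stationary probability.
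\end{rem}

\section{Densities, Means and Examples}

This section extracts information from the product formula. We begin with the case $\Sigma\mathbf 1=0$, which includes all chains with uniform stationary distribution. For $\re\tau>0$, let $b_j=\operatorname{arsinh}(h_j\tau/3)$, with the principal branch, and put
\[
\phi(\tau)=C\,J_{A_1}(b_2,b_3)\,J_{A_2}(b_1,b_3)\,J_{A_3}(b_1,b_2).
\]
Also put
\[
c_\Sigma=C\,K_{\pi+A_1}\Bigl(\log\frac{h_2}{h_3}\Bigr)K_{\pi+A_2}\Bigl(\log\frac{h_1}{h_3}\Bigr)K_{\pi+A_3}\Bigl(\log\frac{h_1}{h_2}\Bigr)\prod_{j=1}^3\Bigl(\frac{2h_j}3\Bigr)^{-1-\frac{\pi+A_j}{2\beta}} .
\]

\begin{cor}\label{cor:density}
If $\Sigma\mathbf 1=0$, then $\EE[Fe^{-\tau^2F^2/2}]=\phi(\tau)$ for $\tau>0$, and $F$ has the density
\[
p(z)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{uz^2/2}\,\phi(\sqrt u)\,du,\qquad z>0 .
\]
Moreover, as $\varepsilon\downarrow0$,
\[
\PP(F\le\varepsilon)\sim\frac{c_\Sigma}{2^{\omega+3/2}\,(\omega+1)\,\Gamma(\omega+3/2)}\;\varepsilon^{2+2\omega}.
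\]
\end{cor}

\begin{proof}
The first statement is Theorem~\ref{thm:top} with $\xi_j=\tau/3$. Note also that $F\ge\max_jB_j(1)>0$ almost surely.

For $\re\tau>0$, we have $\re b_j>0$ and $|\im b_j|<\pi/2$. No pole of the factors $K_u$ is met, so $\phi$ is holomorphic there. As $|\tau|\to\infty$ with $|\arg\tau|\le\pi/4$, we have $b_j=\log(2h_j\tau/3)+o(1)$. Then \eqref{asymp} gives $\phi(\tau)\sim c_\Sigma\,\tau^{-3-2\omega}$.

Thus $\phi(\sqrt u)$ is integrable on the line $\re u=1$. It is the Laplace transform of the image of $z\,\PP(F\in dz)$ under $z\mapsto z^2/2$, so Laplace inversion gives $p$. Karamata's Tauberian theorem \cite[XIII.5]{Fe} gives
\[
\EE[F;\,F\le\varepsilon]\sim\frac{c_\Sigma\,(\varepsilon^2/2)^{\omega+3/2}}{\Gamma(\omega+5/2)} .
\]
An integration by parts shows that $\PP(F\le\varepsilon)$ is asymptotic to this quantity times $(2\omega+3)/((2\omega+2)\varepsilon)$.
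\end{proof}

Next we compute the mean, for an arbitrary $\Sigma$, and compare the possible orderings of the letters.

\begin{cor}\label{cor:mean}
We have $\EE F=C\prod_jJ_{A_j}(0,0)$. Equivalently,
\begin{equation}\label{mean}
\EE F=\frac{\sqrt{2\pi}\,h_2}{\beta}\exp\int_0^\infty\left(\frac{\sum_{j}\sinh((\pi/2-A_j)\nu)}{\tanh(\beta\nu)\sinh(\pi\nu/2)}-\frac1{\beta\nu}\right)\frac{d\nu}\nu .
\end{equation}
Let $\mu_j$ be the value of $\EE F$ when the letters are reordered so that $j$ is in the middle. Then $\mu_j>\mu_l$ if and only if $A_j<A_l$.
\end{cor}

\begin{proof}
Divide the formula of Theorem~\ref{thm:top} by $\xi_1+\xi_2+\xi_3$ and let $\xi\to0$. This gives the first statement. Put $\gamma_j=\pi/2-A_j$, so that $\sum_j\gamma_j=\pi/2$. By \eqref{K},
\[
\log J_{A_j}(0,0)=\int_0^\infty\left(\frac{\cosh(\gamma_j\nu)+\coth(\beta\nu)\sinh(\gamma_j\nu)}{\sinh(\pi\nu/2)}-\frac{2}{\pi\nu}-\frac{2\gamma_j}{\pi\beta\nu}\right)\frac{d\nu}\nu .
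\]
The first relation in \eqref{G}, at $z=2A_j$, reads
\begin{equation}\label{logsin}
\int_0^\infty\left(\frac{\cosh(\gamma_j\nu)}{\sinh(\pi\nu/2)}-\frac2{\pi\nu}\right)\frac{d\nu}\nu=-\log(2\sin A_j).
\end{equation}
Summing over $j$ gives \eqref{mean}. That formula is symmetric in the two outer letters, so $\mu_j$ is well defined.

To compare $\mu_1$ with $\mu_2$, use
\[
\sum_j\sinh(\gamma_j\nu)=\sinh(\pi\nu/2)-4\prod_j\sinh(A_j\nu/2).
\]
Frullani's formula, applied to $\coth t-1/t$, cancels the factors $1/\beta$ in front of \eqref{mean}. With \eqref{sines}, we are left with
\[
\log\frac{\mu_1}{\mu_2}=\log\frac{\sin A_2}{\sin A_1}-\int_0^\infty\frac{\sinh((A_2-A_1)\nu)\,\sinh(A_3\nu/2)}{\cosh(A_1\nu/2)\cosh(A_2\nu/2)\sinh(\pi\nu/2)}\,\frac{d\nu}\nu .
\]
Now write the logarithm on the right as an integral, using \eqref{logsin}. The result is
\[
\log\frac{\mu_1}{\mu_2}=2\int_0^\infty\frac{\sinh\frac{(A_2-A_1)\nu}2\,\sinh\frac{A_3\nu}2\,\tanh\frac{A_1\nu}2\,\tanh\frac{A_2\nu}2}{\sinh(\pi\nu/2)}\,\frac{d\nu}\nu ,
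\]
which has the sign of $A_2-A_1$. The other pairs follow by relabeling.
\end{proof}

If the $B_j$ are independent, the largest angle is at the vertex of smallest variance. So, in the Brownian model of three servers in series with equal mean service times, the expected completion time is smallest when the least variable server is in the middle.

The first example compares the formulas with two known cases.

\begin{example}
Let $\Sigma=I-\frac13\mathbf 1\mathbf 1^T$. Then $A_j=\pi/3$ and $h_j=\sqrt{3/2}$, and \eqref{J4} gives
\[
\EE\bigl[Fe^{-\tau^2F^2/2}\bigr]=\frac{27}{8\sqrt\pi}\Bigl(1+\frac{\tau^2}6\Bigr)^{-3/2}\Bigl(1+\frac{2\tau^2}3\Bigr)^{-3}.
\]
At $\tau=0$, this is the familiar mean of the largest eigenvalue of a $3\times3$ GUE matrix.

Next take $X_1=W_1-W_2$ and $X_2=W_2$, with $W_1,W_2$ independent and standard. Then $A_1=\beta=\pi/4$ and $h_3=1/\sqrt2$. With $\xi=(0,0,\tau)$, Theorem~\ref{thm:top} shows that $\EE[Ne^{-\tau^2N^2/2}]$ is proportional to $(1+\tau^2)^{-2}$. So $N$ has the $\chi_3$ distribution, in agreement with \cite{BFPSW}.
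\end{example}

The next two examples are of a different kind.

\begin{example}
The chain of \cite[Example 5.4]{HK} has transition matrix
\[
\frac16\begin{pmatrix}1&1&4\\1&4&1\\4&1&1\end{pmatrix},
\]
for which $X_1(1)$ and $X_2(1)$ have variance $14/9$ and covariance $-13/9$. Its limiting law is given by Corollary~\ref{cor:density} and Theorem~\ref{thm:shape}, with
\[
\beta=\arccos\tfrac{13}{14},\qquad A_1=A_3=\tfrac{\pi-\beta}2,\qquad h_1=h_3=\sqrt{3/14},\qquad h_2=\sqrt{3/2}.
\]
\end{example}

\begin{example}
Let $X_1,X_2$ be independent and standard. Then $\beta=\pi/2$, $A_1=A_3=\pi/4$ and $h_2=1/\sqrt2$. After the substitution $t=\pi\nu/4$, the integral in \eqref{mean} becomes
\[
\frac12\int_0^\infty\Bigl(\frac1{\sinh t}-\frac1t\Bigr)\frac{dt}t+\frac12\int_0^\infty\frac{\sinh t}{\cosh^2t}\,\frac{dt}t=-\frac{\log2}2+\frac{2\mathsf G}\pi ,
\]
by the classical values of these two integrals. This proves \eqref{catalan}.
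\end{example}

\begin{rem}
We close with two questions that are not settled here.

The first is the law of $F$ for $M\ge4$. The boundary functions then depend on several variables, and the continuation of Proposition~\ref{prop:continue} does not carry over. For four letters, we expect the small-deviation exponent to involve the first Dirichlet eigenvalue of a general spherical triangle, for which no closed form is known. A formula as explicit as \eqref{product} therefore seems unlikely.

The second is to find a natural model that takes the place of the random matrix. The function $G$ also enters the boundary structure constants of Liouville conformal field theory \cite{ARSZ}. We conjecture that, up to a common factor, the variables $(F-B_j(1))/h_j$ have the law of the side lengths of a unit-area quantum triangle \cite{ASY}, with $\gamma^2=4\beta/\pi$ and weights $2A_j/\pi$.
\end{rem}

\end{document}
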